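\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{ex}[lem]{Example}
\newtheorem*{rk}{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\dopt}{\delta^{\rm opti}}

\title{Optimal Nonlinear Estimation with Convex Models:\\ A Short Geometric Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Foucart states that, over a convex model set, a functional which is both a sup-inf and an inf-sup of linear functionals has a worst-case optimal estimator which is a sup-inf of affine functions of the $m$ observations. A proof of about fifteen lines is given here. Each affine piece is read off from a hyperplane separating two convex subsets of $\bR^{m+1}$, and a single chain of inequalities then yields optimality. The argument needs no Minkowski functional, no extension of linear functionals, and no duality theory. It does not use homogeneity either, so it applies to every functional which is both a supremum of concave functions and an infimum of convex functions.
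\end{abstract}

\section{Introduction}

Consider an element $f$ of a real vector space $F$, about which two things are known: it lies in a nonempty model set $\cK$, and a fixed linear map $\La=(\la_1,\ldots,\la_m):F\to\bR^m$ sends it to an observed vector. In Optimal Recovery \cite{MicRiv}, a real quantity $\gamma(f)$ is to be inferred from $\La(f)$, and an estimation functional $\delta$ is called optimal if it minimizes
$$
e(\delta):=\sup_{f\in\cK}|\gamma(f)-\delta(\La(f))|.
$$
Two elements with the same observations receive the same estimate, so the triangle inequality gives
\begin{equation}
\label{Lower}
e(\delta)\ge e_\flat:=\frac12\sup\big\{\gamma(f)-\gamma(g):\ f,g\in\cK,\ \La(f)=\La(g)\big\}.
\end{equation}
When $e_\flat$ is finite, it is attained by returning the midpoint of the range of values of $\gamma$ compatible with the data. The real question is whether it is also attained by a functional with a simple structure. For linear $\gamma$, an affine $\delta$ suffices when $\cK$ is convex (Sukharev \cite{Suk}), and a linear one suffices when $\cK$ is also symmetric (Smolyak, see \cite{Bak}).

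Foucart \cite[Theorem 3]{Fou} carried this over to nonlinear quantities. He showed that if $\cK$ is convex and contains the origin, and if
\begin{equation}
\label{Rep}
\gamma=\sup_{a\in A}\inf_{i\in I_a}\gamma_i=\inf_{b\in B}\sup_{j\in J_b}\gamma_j
\end{equation}
for some linear functionals $\gamma_i$, then there is an optimal estimation functional of the form
\begin{equation}
\label{Form}
\dopt(y)=\sup_{a\in A}\inf_{b\in B}h_{a,b}(y),
\qquad h_{a,b}:\bR^m\to\bR\ \mbox{ affine}.
\end{equation}
Norms and the $\ell$th largest of several linear functionals are typical instances. The index sets are arbitrary. When they are infinite, two conventions are tacit in the proof given in \cite{Fou}, and they are adopted here too: the inner infima and suprema in \eqref{Rep} are finite, and the expression \eqref{Form} is only asserted to be finite on $\La(\cK)$, where it is actually evaluated. Section~\ref{SecFinite} shows that the statement is false without either of them.

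The proof in \cite{Fou} moves to the space $F\times F$ and homogenizes the problem through the Minkowski functional of $\cK\times\cK$. It then applies the Hahn--Banach theorem and expands the resulting functional in terms of the observations to obtain the slopes of the $h_{a,b}$. Finally, it constructs the intercepts and verifies the two error bounds in turn. For suprema of linear functionals, \cite{Fou} also sketches a referee's alternative, which assumes strong duality and dual attainment. No other proof seems to be on record.

The aim of this note is to replace these steps by one separation in $\bR^{m+1}$, which delivers slope and intercept together, along with both error bounds. The hypothesis $0\in\cK$ disappears, and so does the concern that the Minkowski functional is infinite somewhere when $\cK$ is not absorbing.

The ingredients are classical, and only their use for this theorem is claimed as new. Working with a hyperplane in $\bR^{m+1}$ goes back to the Smolyak--Bakhvalov proof of the linear case \cite{Bak}. Lemma~\ref{LemSand} is a sandwich theorem (see e.g.\ \cite{Nol}), and its proof follows the pattern of the usual proof of Fenchel duality \cite[Theorem 31.1]{Roc}. The idea of attaching one affine function to each pair $(a,b)$ is retained from \cite{Fou}. Related two-index constructions were used earlier by Gorokhovik and Trafimovich \cite{GorTra} to represent positively homogeneous functions, and by Juditsky and Nemirovski \cite[Section 3]{JudNem} for statistical estimation over unions of convex sets.

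The note is arranged as follows. The entire proof is in Section~\ref{SecProof}. Section~\ref{SecFinite}, on which that proof does not depend, examines the two finiteness conventions.

\section{Optimality of Sup-Inf-Affine Functionals}
\label{SecProof}

This section first places one affine function of the observations between a concave function and a convex function. It then deduces the theorem and closes with the case of inaccurate observations.

\subsection{The separation step}

The only outside fact used is the separating hyperplane theorem in finite dimension (see \cite[Theorem 11.3]{Roc}): \emph{if $S_-$ and $S_+$ are disjoint nonempty convex subsets of $\bR^n$, then some affine function is nonpositive on $S_-$, nonnegative on $S_+$, and not identically zero on $S_-\cup S_+$.} Even this fact can be avoided, as the remark after the lemma shows.

\begin{lem}
\label{LemSand}
Let $\cK$ be a nonempty convex set, let $p:\cK\to\bR$ be concave, and let $q:\cK\to\bR$ be convex. If $p(f)\le q(g)$ for all $f,g\in\cK$ with $\La(f)=\La(g)$, then there is an affine function $h:\bR^m\to\bR$ such that
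$$
p\le h\circ\La\le q\qquad\mbox{on }\cK.
$$
\end{lem}

\begin{proof}
The subsets of $\bR^{m+1}$ given by
$$
S_-=\{(\La(f),t):\ f\in\cK,\ t<p(f)\},
\qquad
S_+=\{(\La(f),t):\ f\in\cK,\ t>q(f)\}
$$
are nonempty and convex, and they are disjoint by assumption. Separate them as above by $(y,t)\mapsto\beta t-h(y)$, with $h$ affine. Letting $t\to+\infty$ in $S_+$ shows that $\beta\ge0$. If $\beta$ were zero, then $h\circ\La$ would be both nonnegative and nonpositive on $\cK$, so the separating function would vanish on $S_-\cup S_+$. One can therefore rescale to have $\beta=1$. Then $t\le h(\La(f))$ for all $t<p(f)$ and $t\ge h(\La(f))$ for all $t>q(f)$, which is the claim.
\end{proof}

\begin{rk}
Here is a second proof of the lemma, which quotes no theorem. It removes the observations one at a time by Helly's classical comparison of slopes. If $m=0$, take the constant $h=\sup_\cK p$. If $m\ge1$, consider the convex set $P$ of pairs $x=(f,g)\in\cK\times\cK$ with $\la_k(f)=\la_k(g)$ for all $k<m$, and put
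$$
u(x)=\la_m(f)-\la_m(g),\qquad w(x)=p(f)-q(g).
$$
The function $w$ is concave on $P$ and nonpositive wherever $u$ vanishes. If $u(x)>0>u(x')$, then $u$ vanishes at the convex combination of $x$ and $x'$ with weights proportional to $-u(x')$ and $u(x)$. Hence $-u(x')w(x)+u(x)w(x')\le0$, that is,
$$
\frac{w(x)}{u(x)}\le\frac{w(x')}{u(x')}.
$$
Swapping $f$ and $g$ shows that $u$ takes both signs on $P$ unless it is identically zero. In the first case let $c=\sup_{u>0}w/u$, which is finite, and in the second let $c=0$. Either way, $w\le cu$ on $P$. This says that $p-c\la_m$ and $q-c\la_m$ satisfy the assumption of the lemma relative to $\la_1,\ldots,\la_{m-1}$. Adding $cy_m$ to the affine function obtained by induction finishes the proof.
\end{rk}

\subsection{Suprema of concave and infima of convex functions}

All that matters in \eqref{Rep} is that the inner infima are concave and the inner suprema are convex. The main result is stated accordingly.

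\begin{thm}
\label{ThmMain}
Let $\cK$ be a nonempty convex set and let $\gamma:\cK\to\bR$ satisfy
$$
\gamma=\sup_{a\in A}p_a=\inf_{b\in B}q_b,
$$
where the $p_a:\cK\to\bR$ are concave and the $q_b:\cK\to\bR$ are convex. Then there is an optimal estimation functional $\dopt$ of the form \eqref{Form}, and $e(\dopt)=e_\flat$.
\end{thm}

\begin{proof}
If $e_\flat=\infty$, every estimation functional is optimal by \eqref{Lower}, so take all $h_{a,b}=0$. Otherwise, for $a\in A$, $b\in B$, and $f,g\in\cK$ with $\La(f)=\La(g)$, one has
$$
p_a(f)-e_\flat\le\gamma(f)-e_\flat\le\gamma(g)+e_\flat\le q_b(g)+e_\flat.
$$
Lemma~\ref{LemSand} thus provides affine functions $h_{a,b}$ with
\begin{equation}
\label{Key}
p_a-e_\flat\le h_{a,b}\circ\La\le q_b+e_\flat\qquad\mbox{on }\cK.
\end{equation}
Taking the infimum over $b$ and then the supremum over $a$ throughout \eqref{Key} gives
$$
\gamma-e_\flat\le\dopt\circ\La\le\gamma+e_\flat\qquad\mbox{on }\cK.
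$$
So $e(\dopt)\le e_\flat$, and \eqref{Lower} concludes the proof.
\end{proof}

The choice $p_a=\inf_{i\in I_a}\gamma_i$ and $q_b=\sup_{j\in J_b}\gamma_j$ gives \cite[Theorem 3]{Fou}. For $\gamma=\sup_{i\in I}\gamma_i$, the choice $A=I$, $p_i=\gamma_i$, with the single convex function $q=\gamma$, gives the sup-affine functional of \cite[Theorem 1]{Fou}.

\subsection{Allowing for inaccurate observations}

The standard reduction to exact data, also used in \cite{Fou}, yields Proposition 4 of that article in the present generality.

\begin{cor}
Let $\cK$ and $\gamma$ be as in Theorem~\ref{ThmMain} and let $\cE\subseteq\bR^m$ be nonempty and convex. Then some functional of the form \eqref{Form} minimizes
$$
\sup_{f\in\cK,\ \xi\in\cE}|\gamma(f)-\delta(\La(f)+\xi)|
$$
over all estimation functionals $\delta$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{ThmMain} to the model set $\cK\times\cE$ and the observation map $(f,\xi)\mapsto\La(f)+\xi$, viewing $\gamma$, $p_a$, and $q_b$ as functions of $(f,\xi)$ that do not depend on $\xi$.
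\end{proof}

\section{Finiteness Considerations}
\label{SecFinite}

If all the index sets in \eqref{Rep} are finite, the two conventions of the introduction hold automatically and \eqref{Form} is real-valued on all of $\bR^m$. This section extends that observation to the infinite families of practical interest, and then shows that the conventions are needed in general.

\subsection{Pointwise bounded families}

\begin{prop}
Suppose that $\cK$ is nonempty and convex, that \eqref{Rep} holds, and that $M(f):=\sup_i|\gamma_i(f)|$ is finite for each $f\in\cK$. Then the optimal functional \eqref{Form} can be chosen real-valued on all of $\bR^m$.
\end{prop}

\begin{proof}
One may assume that $e_\flat<\infty$. By \eqref{Key}, $|h_{a,b}(\La(f))|\le M(f)+e_\flat$ for all $a$, $b$, and $f\in\cK$. Let $\pi$ be an affine projection of $\bR^m$ onto the affine hull of $\La(\cK)$. Each $\pi(y)$ is a finite affine combination of points of $\La(\cK)$, so $h_{a,b}(\pi(y))$ is bounded independently of $a$ and $b$. Replacing $h_{a,b}$ by $h_{a,b}\circ\pi$, which changes nothing on $\La(\cK)$, gives the result.
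\end{proof}

This covers every real-valued supremum $\gamma=\sup_i\gamma_i$ of linear functionals on $F$, since $-\gamma(-f)\le\gamma_i(f)\le\gamma(f)$. It therefore also covers the difference of two such suprema.

\subsection{Necessity of the two conventions}

In both examples below, $F=\bR^3\times\bR$ and $\La(y,t)=y$. Let $C$ be the circle $\{y\in\bR^3: y_1^2+y_2^2=1,\ y_3=1\}$ and let $V=\{v_1,v_2,\ldots\}$ be a dense set of distinct points of $C$. Note that $\langle v,v'\rangle\le2$ for $v,v'\in C$, with equality only if $v=v'$. The following fact will be used, with $\kappa\in[-\infty,\infty)$:
\begin{quote}
$(*)$\quad If $\delta$ has the form \eqref{Form} with $A$ countable and if $\delta>\kappa$ on $C\setminus V$, then there is a real number $r>\kappa$ such that $\delta\ge r$ on some open arc of $C$.
\end{quote}
Indeed, $C$ is covered by the singletons $\{v_n\}$ and the closed sets $\{v\in C:\inf_b h_{a,b}(v)\ge r\}$, for $a\in A$ and rational $r>\kappa$. By Baire's theorem, one of the latter contains an open arc.

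\begin{ex}[Infinite values outside $\La(\cK)$ can be unavoidable]
Choose linear functionals $\eta_n$ on $\bR^3$ with $\eta_n(v_n)=n$ and $\eta_n(v_k)\le0$ for $k<n$. A multiple of $y\mapsto\langle v_n,y\rangle-\theta y_3$, with $\theta<2$ close to $2$, will do. Set $t_k=\max_{n\le k}n\,\eta_n(v_k)>0$ and let $\cK$ be the convex hull of the origin and the points $(v_k,t_k)$. Then $\eta_n(y)\le t/n$ on $\cK$ for every $n$. Define $\gamma=-\psi$, where
\begin{align*}
\psi(y,t)&:=\sup\big(\{0\}\cup\{\min(\eta_n(y),t/n):n\ge1\}\big)\\
&\phantom{:}=\inf_N\ \sup\big(\{0\}\cup\{\eta_n(y):n\in N\}\cup\{t/n:n\notin N\}\big)
\end{align*}
and $N$ runs over the finite sets of positive integers. In the second equality, the direction `$\le$' is clear. For the other, the set $N=\{n\le L:\eta_n(y)\le t/n\}$ makes the inner supremum at most $\max(\psi(y,t),|t|/L)$, and one lets $L\to\infty$.

Thus $\gamma$ has the form \eqref{Rep}, with $A$ countable and with inner infima and suprema that are finite on $F$. On $\cK$, it depends on $y$ only, so $e_\flat=0$ and any optimal $\delta$ satisfies $\delta(v_n)\le-n$. Such a $\delta$ is unbounded below on every open arc. If it has the form \eqref{Form}, then $(*)$ with $\kappa=-\infty$ forces it to equal $-\infty$ somewhere on $C\setminus V$.
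\end{ex}

\begin{ex}[The inner infima and suprema cannot be allowed to be infinite]
Put $z_n=(v_n,1/n)$. Let $\cK$ be the convex hull of the origin, the points $z_n$, and the points $(v,0)$ and $(v,2)$ for $v\in C\setminus V$. Define $\gamma(y,t)=-y_3$ on the rays $\{sz_n:s\ge0\}$ and $\gamma(y,t)=t$ elsewhere.

The union of these rays and the hyperplane $\{t=0\}$ is a closed cone, and its complement is a countable union of closed balls. The rays, the hyperplane, and the cones generated by these balls form a countable cover of $F$ by closed convex cones $D_a$, on each of which $\gamma$ agrees with a linear functional $\mu_a$. With $\nu$ running over the linear functionals that are nonnegative on $D_a$, both $\inf_\nu(\mu_a+\nu)$ and $\sup_\nu(\mu_a-\nu)$ equal $\gamma$ on $D_a$. Outside $D_a$, they equal $-\infty$ and $+\infty$, respectively. Hence \eqref{Rep} holds with $A=B$ countable, provided that infinite inner values are permitted.

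A point of $\cK$ whose observation is $sv_n$ must be $sz_n$. At all other points of $\cK$, one has $\gamma=t\in[0,2]$, and both endpoints occur over each $v\in C\setminus V$. So $e_\flat=1$, and any optimal $\delta$ satisfies $\delta=1$ on $C\setminus V$ and $\delta(v_n)\le\gamma(z_n)+1=0$. Since $V$ is dense, $(*)$ with $\kappa=0$ shows that no optimal $\delta$ has the form \eqref{Form}.
\end{ex}

\begin{thebibliography}{9}

\bibitem{Bak} N. S. Bakhvalov. On the optimality of linear methods for operator approximation in convex classes of functions. \emph{USSR Comput. Math. Math. Phys.} 11(4) (1971), 244--249.

\bibitem{Fou} S. Foucart. Optimal algorithms for nonlinear estimation with convex models. arXiv:2512.20826.

\bibitem{GorTra} V. V. Gorokhovik and M. Trafimovich. Saddle representations of positively homogeneous functions by linear functions. arXiv:1710.06133.

\bibitem{JudNem} A. Juditsky and A. Nemirovski. Near-optimal recovery of linear and $N$-convex functions on unions of convex sets. arXiv:1804.00355.

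\bibitem{MicRiv} C. A. Micchelli and T. J. Rivlin. A survey of optimal recovery. In \emph{Optimal Estimation in Approximation Theory}, Plenum, 1977, 1--54.

\bibitem{Nol} D. Noll. Sandwich theorem and supportability for partially defined convex operators. \emph{J. Math. Anal. Appl.} 146 (1990), 53--71.

\bibitem{Roc} R. T. Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.

\bibitem{Suk} A. G. Sukharev. On the existence of optimal affine methods for approximating linear functionals. \emph{J. Complexity} 2 (1986), 317--322.

\end{thebibliography}

\end{document}
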